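# Subsonic Flows beyond the Critical Mass Flux and the Critical Mach Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady subsonic potential flows through a nozzle or past a body are known to exist up to a critical mass flux or free-stream speed, at which the flow first becomes sonic. We show that this critical value is in general not a threshold: subsonic flow can disappear and then return. In three dimensions the pattern is arbitrary. Given two disjoint compact sets of mass fluxes below the choking value, an arbitrarily $C^1$-small smooth deformation of a straight pipe carries subsonic flows for all fluxes in the first set, and not even a weak subsonic-sonic flow for any flux in the second. The maximal speed can be prescribed approximately on the first set. The same holds for flows past bodies. In the plane we construct a smooth profile whose set of subsonic speeds is disconnected. The proofs combine subsonic truncation, a control argument across scales, and compensated compactness.

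## 1. Introduction and Main Results

The existence theorems for steady subsonic potential flow share one form. There is a critical value of the free-stream speed, or of the mass flux, below which a unique subsonic flow exists, and the maximal speed tends to the sound speed as this value is approached. For plane profiles this is due to Shiffman [17] and Bers [2]. For bodies in space it was developed by Finn and Gilbarg [9] and Dong and Ou [5]. Xie and Xin proved it for plane nozzles [18] and axially symmetric nozzles [19], and Du, Xin and Yan [6] for general nozzles. Later extensions such as [11, 16] have the same form, and weak subsonic-sonic flows at the critical value were constructed in [3, 4, 12, 18, 19].

In these theorems the critical value is the *first* value at which subsonic flow fails. Is it a threshold, so that no subsonic flow exists above it? Does the maximal speed at least increase with the parameter? For plane nozzles and for symmetric configurations, Gilbarg's comparison principle [10] answers both questions affirmatively; see also [19, Remark 4]. To our knowledge neither question has been decided without symmetry. We show that both answers are negative.

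Consider the steady isentropic Euler equations
$$\operatorname{div}(\rho v)=0,\qquad \operatorname{div}(\rho v\otimes v)+\nabla p(\rho)=0,$$
with $p$ smooth, $p'>0$ and $p''\ge0$. Let $v=\nabla\varphi$ and $q=|v|$. Normalize the sonic speed and the sonic density to be $1$. Then $p'(1)=1$, and Bernoulli's law
$$\frac{q^2}{2}+\int_1^\rho\frac{p'(r)}{r}\,dr=\frac12$$
determines $\rho=g(q^2)$. Write $c(q)=p'(g(q^2))^{1/2}$, $M(q)=q/c(q)$ and $j(q)=qg(q^2)$. On $[0,1]$ we have $g\ge1$ and $c\ge1$, while $M$ and $j$ increase strictly from $0$ to $1$. With $A(v)=g(|v|^2)v$, the problem is
$$\operatorname{div}A(\nabla\varphi)=0\ \text{ in }\Omega,\qquad \partial_{\mathbf n}\varphi=0\ \text{ on }\partial\Omega,\qquad \nabla\varphi\to\lambda\mathbf e\ \text{ at infinity}.\tag{1.1}$$
Here $\mathbf e$ is a fixed unit vector and $0<\lambda<1$.

We call a smooth connected open set $\Omega$ *admissible* if it is of one of two kinds.

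* A *nozzle* in $\mathbb R^3$ coincides outside a ball with a pipe $\mathbb R\mathbf e\times\Sigma$, where $\Sigma\subset\mathbf e^\perp$ is a bounded smooth domain. The mass flux is $|\Sigma|j(\lambda)$, so $\lambda$ is an increasing function of the flux.
* An *exterior domain* in $\mathbb R^n$, $n=2,3$, has compact complement.

A *flow with parameter $\lambda$* is a locally Lipschitz function $\varphi$ on $\overline\Omega$ such that
$$|\nabla\varphi|\le1,\qquad \nabla\varphi-\lambda\mathbf e\in L^2(\Omega),\qquad \int_\Omega A(\nabla\varphi)\cdot\nabla\eta=0\quad\forall\eta\in C_c^\infty(\mathbb R^n).\tag{1.2}$$
This class includes weak subsonic-sonic flows. The $L^2$ condition follows from the usual far-field conditions (Remark 5). The potential is single valued, so plane flows have no circulation.

A flow is *subsonic* if $\sup|\nabla\varphi|<1$. Let $S(\Omega)$ be the set of $\lambda$ for which a subsonic flow exists, and let $Q_\Omega(\lambda)=\sup|\nabla\varphi|$ be its maximal speed. The classical critical value is
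$$\hat\lambda(\Omega)=\sup\{\lambda:(0,\lambda)\subset S(\Omega)\}.$$

Near $P\in\partial\Omega$ choose Cartesian coordinates $x=(x',x_n)$ centered at $P$ in which
$$\Omega=\{x_n>H(x')\},\qquad H(0)=0,\quad\nabla H(0)=0.\tag{1.3}$$
An *$\varepsilon$-modification* of $\Omega$ is obtained by replacing $H$ with $H+k$ inside this coordinate patch, where $k$ is smooth, even, supported in $\{|x'|<\varepsilon\}$, and $\|k\|_{C^1}<\varepsilon$. It is admissible and diffeomorphic to $\Omega$.

**Theorem 1.** *Let $\Omega_0$ be a straight pipe, and let $E,N\subset(0,1)$ be disjoint compact sets. Let $Q^*:E\to(0,1)$ be continuous with $Q^*(\lambda)\ge\lambda$. For every $\varepsilon>0$ there is an $\varepsilon$-modification $\Omega$ of $\Omega_0$ such that:*

1. *for each $\lambda\in E$ there is a subsonic flow in $\Omega$, and $|Q_\Omega(\lambda)-Q^*(\lambda)|<\varepsilon$;*
2. *for each $\lambda\in N$ there is no flow in $\Omega$, subsonic or subsonic-sonic.*

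**Theorem 2.** *Let $\Omega_0\subset\mathbb R^3$ be the exterior of a smooth convex body of revolution with axis parallel to $\mathbf e$, for example a ball. The conclusion of Theorem 1 holds for all disjoint compact sets $E,N\subset(0,\hat\lambda(\Omega_0))$ and every continuous $Q^*:E\to(0,1)$ with $Q^*\ge Q_{\Omega_0}$.*

**Theorem 3.** *Arbitrarily close to the unit circle in $C^1$ there is a smooth profile whose exterior, for some $\lambda_0\in(0,1)$, carries a subsonic flow with parameter $\lambda_0$ and no flow with parameter $\lambda_0/2$.*

**Remark 1.** Taking interlaced finite sets $E$ and $N$ gives nozzles and bodies for which $S(\Omega)$ has as many components as we wish. Taking $N=\{\varepsilon\}$ and $E=[2\varepsilon,1-\varepsilon]$ gives a nozzle with $\hat\lambda\le\varepsilon$ that is subsonic for all $\lambda\in[2\varepsilon,1-\varepsilon]$. Every nozzle satisfies $Q_\Omega(\lambda)\ge\lambda$, so the restriction on $Q^*$ in Theorem 1 is necessary.

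**Remark 2.** The method comes from Xie and Xin [19]. We truncate the density below the sonic speed, solve the truncated problem variationally, remove the truncation by a bound on the speed, and treat the sonic limit by compensated compactness. Truncation goes back to Shiffman [17]. In [19] the wall is fixed and the flux varies. Here the truncated problem is used to design the wall for many fluxes at once.

**Remark 3.** A small bump changes the velocity at its center by an amount that depends on the Mach number. Nested bumps at widely separated scales therefore move this velocity along an ordinary differential equation. We turn it by a small angle depending on $\lambda$, amplify the cross-flow, and finally add a bump that no nearly sonic stream can pass.

The accumulation of small effects across scales is familiar from linear theory near Lipschitz boundaries [13]. Steering a continuum of states with one control is the subject of ensemble control [1]. Obstructions to subsonic flow caused by corners were studied by Elling [7]. No result of these three papers is used.

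**Remark 4.** Our boundaries are $C^\infty$, but they have large curvature and we do not obtain convex examples. In the plane we prove only that $S(\Omega)$ can be disconnected.

Section 2 treats the truncated problem. Section 3 computes the effect of one small bump, and Section 4 iterates it. The nonexistence result is in Section 5. Theorems 1 and 2 are proved in Section 6, and Theorem 3 in Section 7.

## 2. The Truncated Problem

Bernoulli's law gives
$$DA(v)=g(|v|^2)\Big(I-\frac{v\otimes v}{c(|v|)^2}\Big)\ge(1-|v|)I,\qquad |v|\le1.$$
On the segment $v_t=(1-t)v+tv'$, the quantity $1-|v_t|$ is at least $t(1-|v'|)$ and at least $\frac12t(1-t)|v-v'|^2$. Hence, for $|v|,|v'|\le1$,
$$(A(v)-A(v'))\cdot(v-v')\ge\max\Big\{\tfrac12(1-|v'|)|v-v'|^2,\ \tfrac1{12}|v-v'|^4\Big\}.\tag{2.1}$$

Let $\mathcal H(\Omega)$ be the space of functions in $H^1_{\rm loc}(\overline\Omega)$ with gradient in $L^2(\Omega)$, modulo constants. Functions with bounded support are dense in it. In an exterior domain or a half-space, subtract the mean over $\{R<|x|<2R\}$, cut off, and use Poincaré's inequality. In a nozzle, cut off directly, using $\|\eta\|_{L^2(R<|x\cdot\mathbf e|<2R)}=o(R)$. Consequently:

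**(D)** An $L^2$ vector field orthogonal to the gradients of all functions with bounded support is orthogonal to $\nabla\eta$ for every $\eta\in\mathcal H(\Omega)$.

Fix $\delta\in(0,1)$. Choose a smooth function $\tilde j$ with $\tilde j'>0$, $\tilde j=j$ on $[0,1-\delta]$, and $\tilde j(q)=q$ for $q\ge2$. Put $\tilde A(v)=\tilde j(|v|)v/|v|$. Then $\tilde A=\nabla F$ for a smooth uniformly convex $F$ with bounded derivatives of order two and higher. The *truncated problem* is (1.2) with $\tilde A$ in place of $A$ and without the constraint $|\nabla\varphi|\le1$.

We use two standard estimates for conormal problems [14, 15]. In both, $U\cap B_2$ is the whole ball or the part above a smooth graph, and the constants depend on the $C^4$ norm of that graph.

**(R1)** A weak solution of $\operatorname{div}\tilde A(\nabla u)=0$ with zero conormal flux is smooth, and $\|\nabla u\|_{C^1(U\cap B_1)}$ is bounded in terms of $\tilde A$ and $\|\nabla u\|_{L^2(U\cap B_2)}$.

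**(R2)** If $a\in C^{1/2}$ is uniformly elliptic and $\operatorname{div}(a\nabla V+f)=0$ with zero conormal flux, then
$$\|\nabla V\|_{C^{1/2}(U\cap B_1)}\le C\big(\|\nabla V\|_{L^2(U\cap B_2)}+\|f\|_{C^{1/2}(U\cap B_2)}\big),$$
where $C$ also depends on the ellipticity and the Hölder norm of $a$.

The following facts are standard; compare [5, 6, 19].

**Lemma 4.** *Let $\Omega$ be admissible.*

*(a) For each $\lambda\in[0,1]$ the truncated problem has a solution $\tilde\varphi_\lambda$, unique up to a constant. Its gradient is bounded in $C^1(\overline\Omega)$ uniformly in $\lambda$, tends to $\lambda\mathbf e$ at infinity, and depends continuously on $\lambda$ in $L^\infty$.*

*(b) For each $\lambda$ there is at most one flow, up to a constant. A flow with speed at most $1-\delta$ equals $\tilde\varphi_\lambda$. Conversely, $\tilde\varphi_\lambda$ is a flow if its speed is at most $1-\delta$.*

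*(c) $S(\Omega)$ is open and contains all small $\lambda>0$. On $S(\Omega)$ the velocity depends continuously on $\lambda$ in $L^\infty$.*

**Proof.** The function $\mathbf e\cdot\mathbf n$ has compact support and mean zero on $\partial\Omega$. Thus
$$\int_\Omega\big[F(\lambda\mathbf e+\nabla w)-F(\lambda\mathbf e)-\tilde A(\lambda\mathbf e)\cdot\nabla w\big]+\int_{\partial\Omega}\tilde A(\lambda\mathbf e)\cdot\mathbf n\,w$$
is a continuous, uniformly convex, coercive functional on $\mathcal H(\Omega)$. Its minimizer $w_\lambda$ gives the solution $\tilde\varphi_\lambda=\lambda\mathbf e\cdot x+w_\lambda$, and $\|\nabla w_\lambda\|_2\le C\lambda$.

Subtract the Euler–Lagrange equations for $\lambda$ and $\mu$, and use
$$|\tilde A(\lambda\mathbf e+\zeta)-\tilde A(\lambda\mathbf e)-\tilde A(\mu\mathbf e+\zeta)+\tilde A(\mu\mathbf e)|\le C|\lambda-\mu||\zeta|.$$
This gives $\|\nabla w_\lambda-\nabla w_\mu\|_2\le C|\lambda-\mu|$. The bounds, the limit at infinity and the continuity now follow from (R1) and interpolation.

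For uniqueness in (a) and (b), subtract two equations, test with the difference of the solutions by (D), and use monotonicity. The rest of (b) holds because $A=\tilde A$ on $\{|v|\le1-\delta\}$. Part (c) follows from (a) and (b) with $\delta$ small. $\square$

**Remark 5.** The $L^2$ condition in (1.2) excludes no solution of interest. In an exterior domain, if $\nabla\varphi\to\lambda\mathbf e$ with $\lambda<1$, then $\nabla\varphi-\lambda\mathbf e=O(|x|^{-2+\alpha})$ for every $\alpha>0$, by Finn and Gilbarg [8, 9].

In a nozzle, let $\varphi$ be any weak solution with $|\nabla\varphi|\le1$ and mass flux $|\Sigma|j(\lambda)$. Put $w=\varphi-\lambda\mathbf e\cdot x$ and $I(R)=\int_{|x\cdot\mathbf e|<R}|\nabla w|^2$. The field $A(\nabla\varphi)-A(\lambda\mathbf e)$ has zero flux through distant sections. Testing with $w$ times a piecewise linear cutoff, and using (2.1) and Poincaré's inequality, gives
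$$I(R)\le C+C\big(I(R+1)-I(R)\big).$$
So $I$ is bounded or grows exponentially. Since $I(R)=O(R)$, it is bounded.

## 3. Subsonic Flows past a Small Bump

A *marked domain* is an admissible domain together with a point $P$ and coordinates as in (1.3). A modification is marked at $k(0)e_n$, with the same coordinate directions. We write $v_\lambda$ for the velocity at the marked point. It is tangential, so $v_\lambda\in\mathbb R^{n-1}$. In this section $v_\lambda$ and the maximal speed $\tilde Q_\lambda$ refer to the truncated solution.

Let $\mathbb B$ be the open unit ball of $\mathbb R^{n-1}$. For even $h\in C_c^\infty(\mathbb B)$ and small $\ell>0$, let $\Omega[h,\ell]$ be the modification with $k(x')=\ell h(x'/\ell)$. For $v\in\mathbb B$ and a unit vector $\nu\in\mathbb R^{n-1}$, define
$$Y_\nu(v)=\frac{(v\cdot\nu)\,\nu}{\sqrt{1-(v\cdot\nu)^2/c(|v|)^2}},\qquad X_h(v)=\frac1{(2\pi)^{n-1}}\int|\xi|\,\hat h(\xi)\,Y_{\xi/|\xi|}(v)\,d\xi.\tag{3.1}$$
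These are smooth vector fields on $\mathbb B$.

**Lemma 5.** *Fix $\delta$ and $h$. There are constants $C_h,\varepsilon_h>0$ and a function $\omega_h(\varepsilon)\to0$ as $\varepsilon\to0$, all independent of the domain, with the following property. Let $\Omega$ be marked, $0<\varepsilon\le\varepsilon_h$ and $\tau>0$. For all sufficiently small $\ell$, and all $\lambda$ with $|v_\lambda|\le1-\delta$, the truncated solution in $\Omega'=\Omega[\varepsilon h,\ell]$ satisfies*
$$|v'_\lambda-v_\lambda|\le C_h\varepsilon,\qquad \tilde Q'_\lambda\le\max\{\tilde Q_\lambda+\tau,\ |v_\lambda|+C_h\varepsilon\},\tag{3.2}$$
$$|v'_\lambda-v_\lambda-\varepsilon X_h(v_\lambda)|\le\varepsilon\,\omega_h(\varepsilon).\tag{3.3}$$

**Proof.** We drop the index $\lambda$. Constants $C$ depend only on $\tilde A$ and $h$.

*Step 1. Rescaling.* Choose $r_0>0$ so that (1.3) holds in $B_{2r_0}$, and $|\nabla H|\le\varepsilon/2$ and $|\nabla\tilde\varphi-v|\le\varepsilon/2$ there for all $\lambda$. Set
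$$U=\Omega/\ell,\qquad u(y)=\tilde\varphi(\ell y)/\ell,\qquad H_\ell(y')=H(\ell y')/\ell,$$
and define $U'$ and $u'$ from $\Omega'$ in the same way. By Lemma 4(a), for all small $\ell$ and all $\lambda$,
$$r_0/\ell\ge1/\varepsilon,\qquad\|\nabla H_\ell\|_{C^3}\le\varepsilon,\qquad\|\nabla u-v\|_{C^1}\le\varepsilon\quad\text{in }B_{2r_0/\ell}.\tag{3.4}$$

Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\theta(y)=h(y')\chi(y_n)$ and $T(y)=y+\varepsilon\theta(y)e_n$. If $\varepsilon_h$ is small, $T$ is a diffeomorphism from $U$ onto $U'$. It is the identity outside $B_3$, and $DT(0)=I$ because $h$ is even.

The function $\psi=u'\circ T$ solves $\operatorname{div}\mathcal A(y,\nabla\psi)=0$ in $U$ with zero conormal flux, where
$$\mathcal A(y,\zeta)=(\det DT)\,(DT)^{-1}\tilde A\big((DT)^{-t}\zeta\big).$$
Hence $V=(\psi-u)/\varepsilon\in\mathcal H(U)$ solves $\operatorname{div}(a\nabla V+f)=0$ with zero conormal flux, where
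$$a=\int_0^1D_\zeta\mathcal A(y,\nabla u+t\varepsilon\nabla V)\,dt,\qquad f=\frac{\mathcal A(y,\nabla u)-\tilde A(\nabla u)}{\varepsilon}.$$
The matrix $a$ is uniformly elliptic. The field $f$ is supported in $B_3$, and $\|f\|_{C^1}\le C$.

*Step 2. Proof of (3.2).* Testing with $V$, as (D) allows, gives
$$\|\nabla V\|_{L^2(U)}\le C.\tag{3.5}$$
So $\nabla u'$ is bounded in $L^2$ on unit balls in $B_{2r_0/\ell}$. By (R1), $\nabla\psi$ and $a$ are bounded in $C^1$ on $U\cap B_{3r_0/(2\ell)}$. Then (R2) gives
$$\|\nabla V\|_{C^{1/2}(U\cap B_{r_0/\ell})}\le C.\tag{3.6}$$
Since $v'=v+\varepsilon\nabla V(0)$, the first bound in (3.2) follows. It also follows that the new speed is at most $|v|+C_h\varepsilon$ in $\Omega'\cap B_{r_0}$.

Outside $B_{r_0/2}$ the two domains coincide, and by (3.5) the two velocities differ there by at most $C\ell^{n/2}$ in $L^2$. By (R1), both are bounded in $C^1$ outside $B_{r_0}$, uniformly in $\ell$ and $\lambda$. Their difference is therefore at most $\tau$ outside $B_{r_0}$ when $\ell$ is small. This proves (3.2).

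*Step 3. Proof of (3.3).* It suffices to show that $\nabla V(0)-X_h(v)\to0$ along every sequence of data satisfying (3.4) with $\varepsilon\to0$. We may assume that $v$ converges, and we call the limit $v$ again. The domains $U$ converge locally to $\{y_n>0\}$. By (3.4) and (3.6), $a\to DA(v)$ locally uniformly. Differentiating $\mathcal A$ in $\varepsilon$ and using $v_n=0$ gives
$$f\to f_0=g(|v|^2)\big(\partial_n\theta\;v-(v\cdot\nabla\theta)\,e_n\big).$$

By (3.5) and (3.6), a subsequence of $V-V(0)$ converges locally in $C^1$ up to the boundary, and the limit $V_0$ has gradient in $L^2$. Since $\operatorname{div}f_0=0$, it satisfies
$$\Delta V_0-\frac{(v\cdot\nabla)^2V_0}{c(|v|)^2}=0\ \text{ in }\{y_n>0\},\qquad\partial_nV_0=v\cdot\nabla h\ \text{ on }\{y_n=0\}.$$
By (D), the solution is unique up to a constant. Its Fourier transform in $y'$ is
$$-\,i\,(v\cdot\xi)\,\hat h(\xi)\,\frac{e^{-m(\xi)y_n}}{m(\xi)},\qquad m(\xi)=\sqrt{|\xi|^2-(v\cdot\xi)^2/c(|v|)^2}.$$
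Thus $\nabla V_0(0)=X_h(v)$, as required. $\square$

## 4. Prescribing the Speed at a Boundary Point

From now on $v_\lambda$ denotes the velocity of the subsonic flow at the marked point. Let $\mathcal Y$ be the linear span of the fields $Y_\nu$.

Every $Y\in\mathcal Y$ is a locally uniform limit on $\mathbb B$ of fields $X_h$, with $h\in C_c^\infty(\mathbb B)$ even. By linearity it suffices to consider $Y_\nu$. Choose an even Schwartz function $h$ with $\hat h\ge0$ concentrated near $\pm\nu$ and $\int|\xi|\hat h=(2\pi)^{n-1}$. Approximate it in the Schwartz topology by even functions of compact support. Finally shrink the support by replacing $h$ with $R^{-1}h(R\,\cdot)$, which does not change $X_h$.

**Lemma 6.** *Let $\Omega$ be marked, $\Lambda\subset S(\Omega)$ compact, $Y\in\mathcal Y$ and $T>0$. Suppose that the solutions of*
$$\dot\gamma_\lambda=Y(\gamma_\lambda),\qquad\gamma_\lambda(0)=v_\lambda\qquad(\lambda\in\Lambda)$$
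*stay in a compact subset of $\mathbb B$ for $0\le t\le T$. For every $\sigma>0$ there is a $\sigma$-modification $\Omega'$ with $\Lambda\subset S(\Omega')$ and*
$$|v'_\lambda-\gamma_\lambda(T)|<\sigma,\qquad Q_{\Omega'}(\lambda)\le\max\Big\{Q_\Omega(\lambda),\ \max_{0\le t\le T}|\gamma_\lambda(t)|\Big\}+\sigma\qquad(\lambda\in\Lambda).$$

**Proof.** Choose $\delta$ so that $Q_\Omega(\lambda)$ and $|\gamma_\lambda(t)|$ are at most $1-2\delta$ for all $\lambda$ and $t$. We may assume $\sigma<\delta$. Given $\sigma_1>0$, choose $h$ with $|X_h-Y|\le\sigma_1$ on $\{|v|\le1-\delta\}$.

Let $J$ be a large integer, $\varepsilon=T/J$ and $\tau=\sigma/(2J)$. Define
$$\Omega^0=\Omega,\qquad\Omega^{i+1}=\Omega^i[\varepsilon h,\ell_i]\qquad(0\le i<J).$$
Here each $\ell_i$ is small enough for Lemma 5 to apply to $\Omega^i$, and $\ell_{i+1}\le\ell_i/2$. Let $v^i_\lambda$ and $\tilde Q^i_\lambda$ refer to the truncated solutions in $\Omega^i$.

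As long as $|v^i_\lambda|\le1-\delta$, estimate (3.3) gives
$$|v^{i+1}_\lambda-v^i_\lambda-\varepsilon Y(v^i_\lambda)|\le\varepsilon\big(\sigma_1+\omega_h(\varepsilon)\big).$$
The discrete Gronwall inequality yields
$$|v^i_\lambda-\gamma_\lambda(i\varepsilon)|\le C\big(\sigma_1+\omega_h(\varepsilon)+\varepsilon\big),$$
with $C$ depending only on $Y$, $T$ and $\delta$. Fix first $\sigma_1$, then $h$, then $J$, so that the right side and $C_h\varepsilon$ are both less than $\sigma/4$. By induction, $|v_\lambda^i|\le1-\delta$ for all $i\le J$.

By (3.2),
$$\tilde Q^{i+1}_\lambda\le\max\Big\{\tilde Q^i_\lambda+\tau,\ \max_t|\gamma_\lambda(t)|+\sigma/2\Big\}.$$
Hence $\tilde Q^J_\lambda$ obeys the asserted bound, and in particular $\tilde Q^J_\lambda\le1-\delta$. Lemma 4(b) removes the truncation in $\Omega'=\Omega^J$.

The total change of the boundary is $k(x')=\varepsilon\sum_i\ell_ih(x'/\ell_i)$. Since $\nabla h(0)=0$,
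$$|\nabla k(x')|\le\varepsilon\|D^2h\|_\infty\sum_{\ell_i>|x'|}\frac{|x'|}{\ell_i}\le2\varepsilon\|D^2h\|_\infty.$$
So $\Omega'$ is a $\sigma$-modification if $J$ is large and $\ell_0$ is small. $\square$

For $n=3$ the velocities move in a disc, and this leaves room to change the order of their speeds.

**Lemma 7.** *Let $n=3$, let $\Omega$ be marked, and let $\Lambda\subset S(\Omega)$ be compact. Suppose that $v_\lambda=s(\lambda)e_1$ on $\Lambda$, with $s$ positive and injective. Let $R$ be continuous on $\Lambda$ with $s\le R<1$. For every $\sigma>0$ there is a $\sigma$-modification $\Omega'$ with $\Lambda\subset S(\Omega')$ and*
$$\big||v'_\lambda|-R(\lambda)\big|<\sigma,\qquad Q_{\Omega'}(\lambda)<\max\{Q_\Omega(\lambda),R(\lambda)\}+\sigma\qquad(\lambda\in\Lambda).$$

**Proof.** *Step 1. Linearizing the cross-flow.* We have $Y_{e_2}(v)=(0,v_2/\beta(v))$, where $\beta(v)=\sqrt{1-v_2^2/c(|v|)^2}$. Put
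$$Z(v)=v_2\exp\int_0^{v_2}\frac{\beta(v_1,t)-1}{t}\,dt.$$
Then $\partial_2Z>0$, so $v\mapsto(v_1,Z)$ is a diffeomorphism of $\mathbb B$ onto an open set $\mathcal O$. Its differential is the identity on $\{v_2=0\}$. In these coordinates $Y_{e_2}=(0,Z)$.

The function $s$ is continuous by Lemma 4(c), and it is injective. We may therefore define a continuous function $f_0$ on the compact set $s(\Lambda)\subset(0,1)$ by
$$f_0(s(\lambda))=Z\Big(s(\lambda),\sqrt{R(\lambda)^2-s(\lambda)^2}\Big).$$

*Step 2. Turning the velocity.* For $\nu=(\cos\alpha,\sin\alpha)$,
$$Y_\nu(s,0)\cdot e_2=\frac{s\,\sin\alpha\cos\alpha}{\sqrt{1-M(s)^2\cos^2\alpha}}.$$
These functions of $s$ span a dense subspace of $C(s(\Lambda))$. Indeed, if a measure $\mu$ annihilates all of them, then
$$\int s\,(1-tM(s)^2)^{-1/2}\,d\mu(s)=0\qquad(0<t<1).$$
Expanding in $t$ gives $\int sM(s)^{2i}d\mu=0$ for all $i\ge0$. Since $M^2$ is injective and $s>0$, the Weierstrass theorem gives $\mu=0$.

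We can thus choose $Y^*\in\mathcal Y$ such that $f(s)=Y^*(s,0)\cdot e_2$ is as close to $f_0$ on $s(\Lambda)$ as we wish. Choose it so that the segments
$$\Gamma_\lambda=\{(s(\lambda),tf(s(\lambda))):0\le t\le1\}$$
lie in a compact subset of $\mathcal O$, and the speed $|v|$ at the endpoint $t=1$ differs from $R(\lambda)$ by less than $\sigma/4$. The speed on $\Gamma_\lambda$ is largest at this endpoint.

*Step 3. Amplification.* For small $\tau>0$ take $Y=Y_{e_2}+\tau Y^*$ and $T=\log(1/\tau)$. The trajectory from $(s,0)$, where $s=s(\lambda)$, solves
$$\dot v_1=\tau b_1(v_1,Z),\qquad\dot Z=Z+\tau b_2(v_1,Z),$$
where $b_1,b_2$ are smooth on $\mathcal O$ and $b_2(s,0)=f(s)$.

Fix a compact neighborhood of $\bigcup_\lambda\Gamma_\lambda$ in $\mathcal O$. While the trajectory stays in it and $t\le T$, we have $|v_1-s|\le C\tau T$ and $|Z|\le C\tau e^t$. Hence $|b_2-f(s)|\le C\tau(T+e^t)$, and
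$$Z(t)=\tau\int_0^te^{t-t'}b_2\,dt'=\tau e^tf(s)+O(\tau T).$$
Since $\tau T\to0$, for small $\tau$ the trajectory never leaves the neighborhood. It stays within $O(\tau T)$ of $\Gamma_\lambda$ and ends within $O(\tau T)$ of its endpoint, uniformly in $\lambda$. Fix $\tau$ so that the resulting errors in the speed are less than $\sigma/4$, and apply Lemma 6 with $\sigma/4$. $\square$

## 5. Nonexistence near the Sonic Speed

Lemma 7 brings the speed close to $1$, but a truncated problem cannot show that no flow exists. For this we work with the original equation.

Write $v=(v_1,v_\perp)\in\mathbb R\times\mathbb R^{n-1}$ and $q=|v|\le1$, and define
$$\mathcal E(v)=(A(v)-e_1)\cdot(v-e_1)=(1-j(q))(1-q)+(1+g(q^2))(q-v_1).$$
We have $\frac12(1-q)^2\le1-j(q)\le C(1-q)^2$, $|v_\perp|^2\le2(q-v_1)$, and $1-A_1(v)=1-j(q)+g(q^2)(q-v_1)$. Therefore
$$(1-v_1)^3+|v_\perp|^2\le C\mathcal E(v),\qquad0\le1-A_1(v)\le C\mathcal E(v)^{2/3}.\tag{5.1}$$

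**Lemma 8.** *Let $h\in C_c^\infty(\mathbb B)$ be even, nonnegative and not identically zero. There is $\kappa>0$ with the following property. If $\Omega$ is marked, $\Lambda\subset S(\Omega)$ is compact and $|v_\lambda|\ge1-\kappa$ on $\Lambda$, then for all small $\ell$ the domain $\Omega[h,\ell]$ carries no flow with parameter in $\Lambda$.*

**Proof.** Suppose that the statement fails for $\kappa=1/i$, for every $i$. For each $i$ the subsonic velocities in question are equicontinuous by Lemma 4, and flows exist for arbitrarily small $\ell$. Choosing $\ell$ small and dilating by $1/\ell$, we obtain domains $U_i'\subset U_i$, with flows $\Phi_i$ in $U_i'$ and $u_i$ in $U_i$ of the same parameter, such that:

* in $B_i$ the domains are $U_i=\{y_n>H_i\}$ and $U_i'=\{y_n>H_i+h\}$, with $\|H_i\|_{C^1}\le1/i$, and they coincide elsewhere;
* $|\nabla u_i-v^i|\le1/i$ on $U_i\cap B_i$, where $v^i\in\mathbb R^{n-1}$ and $|v^i|\to1$.

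After passing to a subsequence and making an orthogonal change of $y'$, we have $v^i\to e_1$.

*Step 1. Energy bound.* Extend $\Phi_i$ to $U_i\setminus U_i'$ so that it is constant on vertical segments. Its gradient there is bounded in terms of $h$. The field $\mathbf 1_{U_i'}A(\nabla\Phi_i)-A(\nabla u_i)$ belongs to $L^2(U_i)$, so (D) gives
$$\int_{U_i'}\big(A(\nabla\Phi_i)-A(\nabla u_i)\big)\cdot\nabla(\Phi_i-u_i)=\int_{U_i\setminus U_i'}A(\nabla u_i)\cdot\nabla(\Phi_i-u_i)\le C.\tag{5.2}$$

*Step 2. Compensated compactness.* After subtracting constants, a subsequence of $\Phi_i$ converges locally uniformly on $U'=\{y_n>h\}$ to a function $\Phi$ with $|\nabla\Phi|\le1$. Let $0\le\zeta\in C_c^\infty(U')$. Testing the equation for $\Phi_i$ with $\zeta(\Phi_i-\Phi)$, and using weak convergence of the gradients, we get
$$\int\zeta\,\big(A(\nabla\Phi_i)-A(\nabla\Phi)\big)\cdot\nabla(\Phi_i-\Phi)\to0.$$
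By (2.1), a further subsequence of $\nabla\Phi_i$ converges almost everywhere. This is the compactness mechanism of [3, 12, 19]. Dominated convergence, (5.2) and Fatou's lemma give
$$\int_{U'}A(\nabla\Phi)\cdot\nabla\eta=0\quad\forall\eta\in\operatorname{Lip}_c(\mathbb R^n),\qquad\int_{U'}\mathcal E(\nabla\Phi)<\infty.\tag{5.3}$$

*Step 3. Blocked mass flux.* The bump $K=\{0<y_n<h(y')\}$ has positive volume and lies in $\{|y_1|<1,\ |y_\perp|<R_0\}$ for some $R_0$. Let $L\ge1$ and $R\ge R_0$. In (5.3) take $\eta=\alpha(y_1)\chi(y_\perp/R)$. Here $\chi$ is a cutoff with $0\le\chi\le1$, equal to $1$ on the unit ball and $0$ outside the ball of radius $2$. The function $\alpha$ vanishes outside $(-1,L+1)$, has slope $1$ on $(-1,1)$, and has slope $-2/L$ on $(1,L+1)$.

Since $\int_{U'}\partial_1\eta=-\int_K\partial_1\eta=-|K|$, we obtain
$$|K|=-\int_{U'}(1-A_1(\nabla\Phi))\,\partial_1\eta+\int_{U'}A_\perp(\nabla\Phi)\cdot\nabla_\perp\eta.$$
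The region $|y_1|<1$ contributes a nonpositive amount to the first term. By (5.1), (5.3) and Hölder's inequality,
$$|K|\le C\Big(\frac{R^{n-1}}{L^2}\Big)^{1/3}+\frac CR\int_{U'\cap\{|y_1|<L+1,\ R<|y_\perp|<2R\}}|\nabla_\perp\Phi|.\tag{5.4}$$
If $n=2$, the last term is at most $C(L/R)^{1/2}$. Taking $R=L^{3/2}\to\infty$ gives $|K|=0$, a contradiction.

*Step 4. The case $n=3$.* Extend $\Phi$ vertically to $K$ as in Step 1, and then evenly in $y_3$. Put $W=y_1-\Phi$. By (5.1) and (5.3), $\partial_1W\in L^3(\mathbb R^3)$ and $\nabla_\perp W\in L^2(\mathbb R^3)$. Define
$$D_L(y_\perp)=\frac1L\int_L^{2L}\big[W(t,y_\perp)-W(-t,y_\perp)\big]\,dt.$$
Hölder's inequality gives $\|D_L\|_{L^3(\mathbb R^2)}\le CL^{2/3}$ and $\|\nabla D_L\|_{L^2(\mathbb R^2)}\le CL^{-1/2}$. By the Gagliardo–Nirenberg inequality in the plane,
$$\|D_L\|_9\le C\|D_L\|_3^{1/3}\|\nabla D_L\|_2^{2/3}\le CL^{-1/9}\to0.$$

For $|y_\perp|>R_0$ we have $\partial_1W\ge0$, and hence $D_L\ge\int_{-L}^L\partial_1W\,dy_1\ge0$. The last integral is nondecreasing in $L$. Thus $\partial_1\Phi=1$ almost everywhere in $\{|y_\perp|>R_0\}$. Since $|\nabla\Phi|\le1$, also $\nabla_\perp\Phi=0$ there. Taking $R=R_0$ and $L\to\infty$ in (5.4) again gives $|K|=0$. $\square$

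A sufficiently flat bump thus stops the nearly sonic flows and hardly affects the others.

**Lemma 9.** *For each $\varepsilon\in(0,\frac12)$ there is $\kappa\in(0,\varepsilon)$ with the following property. Let $\Omega$ be marked and let $E,N\subset S(\Omega)$ be compact. Suppose that $Q_\Omega\le1-2\varepsilon$ on $E$ and $|v_\lambda|\ge1-\kappa$ on $N$. Then some $\varepsilon$-modification $\Omega'$ carries no flow with parameter in $N$, while $E\subset S(\Omega')$ and*
$$|v_\lambda|-\varepsilon<Q_{\Omega'}(\lambda)<Q_\Omega(\lambda)+\varepsilon\qquad(\lambda\in E).$$

**Proof.** Fix $h$ as in Lemma 8 and truncate with $\delta=\varepsilon$. Choose $\varepsilon_*\le\varepsilon_h$ with $C_h\varepsilon_*<\varepsilon$ and $\varepsilon_*\|h\|_{C^1}<\varepsilon$. Let $\kappa<\varepsilon$ be given by Lemma 8 for $\varepsilon_*h$. Take $\Omega'=\Omega[\varepsilon_*h,\ell]$ with $\ell$ small.

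Lemma 8 gives the assertion on $N$. On $E$, estimate (3.2) with $\tau=\varepsilon/2$ gives both bounds for the truncated solution. Its speed is less than $1-\varepsilon$, so it is a subsonic flow. $\square$

## 6. Nozzles and Bodies in Three Dimensions

In a straight pipe the flow is uniform. At any marked point, with $e_1=\mathbf e$, we have $v_\lambda=\lambda e_1$ and $Q_{\Omega_0}(\lambda)=\lambda$. For a body of revolution we need Gilbarg's comparison principle [10], which is also used in [19]. We recall the proof in the form required here.

**Lemma 10.** *Let $\Omega_0$ be as in Theorem 2, marked at a point $P$ off the axis. With $e_1$ a suitably oriented tangent to the meridian, $v_\lambda=s(\lambda)e_1$, where $s$ is positive and strictly increasing on $S(\Omega_0)$.*

**Proof.** By uniqueness, the potential is axially symmetric. Let $z=x\cdot\mathbf e$, and let $r$ be the distance to the axis. The Stokes stream function $\psi_\lambda$ is defined in the meridian domain by $\partial_r\psi_\lambda=r\rho\,\partial_z\varphi$ and $\partial_z\psi_\lambda=-r\rho\,\partial_r\varphi$. It vanishes on the axis and on the body, and it satisfies
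$$\operatorname{div}_{(z,r)}A^{-1}(\nabla\psi_\lambda/r)=0.$$
Since $\nabla\varphi\to\lambda\mathbf e$, we have $\psi_\lambda=(\frac12j(\lambda)+o(1))r^2$ at infinity.

Let $\mu<\lambda$, allowing $\mu=0$ with $\psi_0=0$. The difference $\psi_\lambda-\psi_\mu$ is positive far away and vanishes on the boundary. It solves a linear elliptic equation with no zero order term, whose coefficients are smooth for $r>0$. The strong maximum principle makes it positive throughout. Hopf's lemma makes its normal derivative at $P$, taken into the fluid, positive. This derivative equals $r\,(j(s(\lambda))-j(s(\mu)))$, with $j$ extended as an odd function. Hence $s(\lambda)>s(\mu)$. $\square$

**Proof of Theorems 1 and 2.** Mark $\Omega_0$ as above, so that $v_\lambda=s(\lambda)e_1$ with $s$ positive and injective. Decrease $\varepsilon$ so that $\varepsilon<\frac12$ and $Q^*\le1-2\varepsilon$ on $E$. Let $\kappa<\varepsilon/2$ be given by Lemma 9 for $\varepsilon/2$.

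On $\Lambda=E\cup N$ define $R=Q^*$ on $E$ and $R=\max\{s,1-\kappa/2\}$ on $N$. Since $E$ and $N$ are disjoint and compact, $R$ is continuous. Moreover $s\le R<1$, because $s\le Q_{\Omega_0}\le Q^*$ on $E$.

Lemma 7 with $\sigma=\kappa/2$ gives a $\sigma$-modification $\Omega_1$ with $\Lambda\subset S(\Omega_1)$. Its flows satisfy $|v_\lambda|>1-\kappa$ on $N$, and
$$Q^*(\lambda)-\sigma<|v_\lambda|\le Q_{\Omega_1}(\lambda)<Q^*(\lambda)+\sigma\le1-\varepsilon\qquad(\lambda\in E).$$
Now apply Lemma 9 to $\Omega_1$ with $\varepsilon/2$. The resulting domain $\Omega$ is an $\varepsilon$-modification of $\Omega_0$. It carries no flow for $\lambda\in N$. For $\lambda\in E$ it carries a subsonic flow, and $|Q_\Omega(\lambda)-Q^*(\lambda)|<\sigma+\varepsilon/2<\varepsilon$. $\square$

## 7. Plane Flows past a Profile

For $n=2$ the velocity at the marked point is a scalar and cannot be turned. We use instead a stagnation point that moves with $\lambda$. Its motion is found from the Janzen–Rayleigh expansion, in its classical complex form.

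Let $\mathbf e=(1,0)$ and $z=x_1+ix_2$. For small $\tau>0$, let $\Omega_0$ be the image of $\{|\zeta|>1\}$ under the conformal map $z=\zeta+O(1/\zeta)$ with
$$\frac{d\zeta}{dz}=1+i\tau\zeta^{-2}.$$
Its boundary tends smoothly to the unit circle as $\tau\to0$. Write $\zeta=re^{i\theta}$.

**Lemma 11.** *For every sufficiently small $\lambda_0>0$ there is a point of $\partial\Omega_0$ at which the flow with parameter $\lambda_0$ stagnates and the flow with parameter $\lambda_0/2$ does not.*

**Proof.** *Step 1. Expansion.* The incompressible flow with unit far-field speed has potential $\phi_0=\operatorname{Re}(\zeta+1/\zeta)$. Let $\varphi_\lambda$ be the subsonic flow for small $\lambda$, and put $u_\lambda=\varphi_\lambda/\lambda$. By the proof of Lemma 4, $\nabla u_\lambda-\mathbf e$ is bounded in $L^2$. Applying (R2) to $\operatorname{div}(\rho\nabla u_\lambda)=0$ shows that $\nabla u_\lambda$ is bounded in $C^{1/2}$.

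Write
$$g(\lambda^2t)/g(0)=1-\mu\lambda^2\Gamma_\lambda(t),\qquad\mu=\frac1{2c(0)^2},$$
so that $\Gamma_\lambda(t)\to t$ smoothly as $\lambda\to0$. The function $V_\lambda=(u_\lambda-\phi_0)/(\mu\lambda^2)$ solves
$$\Delta V_\lambda=\operatorname{div}\big(\Gamma_\lambda(|\nabla u_\lambda|^2)\nabla u_\lambda\big),\qquad\partial_{\mathbf n}V_\lambda=0.$$
The vector field on the right is bounded in $C^{1/2}$, and its difference from $\Gamma_\lambda(1)\mathbf e$ is bounded in $L^2$. By (D) and (R2), $\nabla V_\lambda$ is bounded in $L^2$ and in $C^{1/2}$. Therefore, uniformly on $\partial\Omega_0$,
$$\lambda^{-1}\partial_\theta\varphi_\lambda=-2\sin\theta+\mu\lambda^2\,\partial_\theta\phi_1+o(\lambda^2),\tag{7.1}$$
where $\phi_1$ is the unique solution in $\mathcal H(\Omega_0)$ of
$$\Delta\phi_1=\nabla\phi_0\cdot\nabla|\nabla\phi_0|^2,\qquad\partial_{\mathbf n}\phi_1=0.$$

*Step 2. Computation of $\phi_1$.* The complex velocity of $\phi_0$ is
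$$w=(1-\zeta^{-2})(1+i\tau\zeta^{-2})=1+w_2\zeta^{-2}+w_4\zeta^{-4},\qquad w_2=-1+i\tau,\quad w_4=-i\tau.$$
A primitive of $w^2$ with respect to $z$ is $G=\sum_lG_l\zeta^{-l}$, where
$$G_{-1}=1,\qquad G_1=2-i\tau,\qquad G_3=\frac{-1+2i\tau}{3},\qquad G_5=-\frac{i\tau}5.$$
Since
$$\nabla\phi_0\cdot\nabla|\nabla\phi_0|^2=2\operatorname{Re}(w_z\bar w^2)=\tfrac12\Delta\operatorname{Re}\big((w-1)\bar G\big),$$
it remains to add decaying harmonic functions that restore the Neumann condition. This gives
$$\phi_1=\frac12\sum_{k=2,4}\ \sum_{l=-1,1,3,5}\operatorname{Re}\Big[w_k\bar G_l\Big(r^{-k-l}-\frac{k+l}{|l-k|}\,r^{-|l-k|}\Big)e^{i(l-k)\theta}\Big].$$

At $\zeta=1$, the term $(k,l)$ contributes $k\operatorname{Im}(w_k\bar G_l)$ to $\partial_\theta\phi_1$ if $l>k$, and $-l\operatorname{Im}(w_k\bar G_l)$ if $l<k$. The contributions are:

| | $l=-1$ | $l=1$ | $l=3$ | $l=5$ |
|---|---|---|---|---|
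| $k=2$ | $\tau$ | $-\tau$ | $2\tau/3$ | $-2\tau/5$ |
| $k=4$ | $-\tau$ | $2\tau$ | $-\tau$ | $0$ |

Thus $\partial_\theta\phi_1=4\tau/15\neq0$ at $\zeta=1$.

*Step 3. Conclusion.* By (7.1), $\partial_\theta\varphi_{\lambda_0}$ has a zero $\theta_0$ on the boundary, with $\theta_0\to0$ as $\lambda_0\to0$. Subtracting (7.1) for $\lambda_0$ from (7.1) for $\lambda_0/2$ at this point gives
$$\frac2{\lambda_0}\,\partial_\theta\varphi_{\lambda_0/2}=-\frac34\mu\lambda_0^2\Big(\frac{4\tau}{15}+o(1)\Big)\ne0.\qquad\square$$

**Proof of Theorem 3.** Fix $\tau$ small and $\varepsilon\in(0,\frac14)$, and let $\kappa$ be given by Lemma 9. Choose $\lambda_0$ as in Lemma 11, so small that $Q_{\Omega_0}\le\frac14$ on $(0,\lambda_0]$. Mark $\Omega_0$ at the point provided by that lemma. Then $v_{\lambda_0}=0$ and $v_{\lambda_0/2}\ne0$.

For the field $Y_{e_1}(v)=v/\sqrt{1-M(|v|)^2}$, the trajectory from $v_{\lambda_0}$ stays at $0$. The trajectory from $v_{\lambda_0/2}$ reaches modulus $1-\kappa/2$ at a finite time $T$. Lemma 6, with $\Lambda=\{\lambda_0/2,\lambda_0\}$ and $\sigma=\kappa/2$, gives a modification $\Omega_1$ in which both flows are subsonic, $Q_{\Omega_1}(\lambda_0)\le\frac12$, and $|v_{\lambda_0/2}|>1-\kappa$.

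Apply Lemma 9 with $E=\{\lambda_0\}$ and $N=\{\lambda_0/2\}$. The resulting $2\varepsilon$-modification of $\Omega_0$ carries a subsonic flow with parameter $\lambda_0$ and no flow with parameter $\lambda_0/2$. Since $\tau$ and $\varepsilon$ can be arbitrarily small, the theorem follows. $\square$
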